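# Bosons in a double well under harmonic and chirp modulation: a proof of chaos and exact thresholds for the return of Rabi oscillations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study $N$ bosons in a double well with interaction strength $c_0\cos\phi(t)$. For a harmonic phase and large $c_0$, we prove that the mean-field dynamics is chaotic, with topological entropy growing at least like $\ln c_0$. If instead the frequency $\nu=\dot\phi$ increases to infinity, however slowly, all Lyapunov exponents vanish. Free Rabi oscillations return if and only if $\int^\infty\nu^{-2}dt<\infty$, in mean-field theory and for every $N\ge2$. The same condition decides whether the condensate loses a bounded number of atoms or a fixed fraction of them. The only exception is a tilt equal to half the tunneling amplitude, where the condition becomes $\int^\infty\nu^{-4}dt<\infty$.

## I. Introduction

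Periodic driving can make a simple system chaotic, as in the kicked top [1], and can also control it, as in shaken optical lattices [2]. A condensate in a double well shows both effects. Abdullaev and Kraenkel applied Melnikov's method to weakly modulated junctions and averaged the mean-field equations for a rapidly modulated scattering length [3]. Gong, Morales-Molina and Hänggi used a fast modulation of the interaction to control tunneling [4]. Kidd, Olsen and Corney found numerically that a high frequency suppresses the chaos caused by modulated tunneling [5].

Dutta, Mishra, Chatterjee and Basu [6] considered the interaction $c_0\cos(\omega t+\beta t^2)$. Their numerical trajectories are chaotic at $\beta=0$ and large $c_0$, and become Rabi-like as $\beta$ increases. Such finite-time data cannot decide how strong a chirp must be, whether the order is permanent, or whether it survives quantum fluctuations.

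Existing theory does not settle these questions either. High-frequency theorems at fixed frequency hold for long but finite times [7]. Sultanov's analysis of chirps concerns forcing of decaying amplitude [8]. Asymptotic integration [9] treats linear systems of fixed dimension, so it bears on convergence at fixed $N$ but gives no uniformity in $N$. General mean-field estimates deteriorate with time [10], and the uniform-in-time results of Ref. [11] rely on dispersion, which a double well lacks.

In this work we prove that the harmonic drive is chaotic at large amplitude, and we answer the three questions for every increasing frequency $\nu(t)\to\infty$. For $\nu\sim t^\alpha$ with $\alpha>0$, the answers are as follows.

| Property | Holds exactly when |
|---|---|
| Zero Lyapunov exponents and a limiting Rabi amplitude | $\alpha>0$ |
| Convergence of all states to free Rabi motion | $\alpha>1/2$ |
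| Depletion bounded in $N$ and $t$, generic tilt | $\alpha>1/2$ |
| Depletion bounded in $N$ and $t$, tilt equal to half the tunneling | $\alpha>1/4$ |

The chirp of Ref. [6] has $\alpha=1$. It therefore restores Rabi motion for every $\beta>0$, and there is no critical chirp rate. To our knowledge these criteria and the entropy bound are new.

We adapt several known tools. They are normal forms with slowly varying parameters [7,12], the coupling of two copies of a system [13], the reduction of resonance crossings to kicks [14], and the stretching of paths [15]. No numerical computation is used.

Section II gives the equations of motion and their normal form. Section III contains the theorems and proofs, and Sec. IV concludes.

## II. Equations of motion for the SU(2) generators

For $N\ge2$ bosons put $j=N/2$, $J_x+iJ_y=\hat a_1^\dagger\hat a_2$ and $J_z=(\hat n_1-\hat n_2)/2$. The two-site Bose–Hubbard Hamiltonian is

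$$\hat H=\epsilon J_x+\gamma J_z-\frac{c(t)}{j}J_z^2,\qquad c(t)=c_0\cos\phi(t).$$

We assume $\epsilon\ne0$ and $c_0>0$. The tilt $\gamma$ is arbitrary.

Let $\eta=1/j$, $S=\eta J$ and $\{F,G\}=[F,G]/(i\eta)$. Then $\{S_x,S_y\}=S_z$ cyclically, $S^2=1+\eta$, and

$$\frac{d}{dt}\langle F\rangle=\langle\{F,h\}\rangle,\qquad h=h_0+c\,v,\quad h_0=\epsilon S_x+\gamma S_z,\quad v=-S_z^2. \tag{1}$$

Mean-field theory is the case $\eta=0$, which we call $N=\infty$. A state is then a unit vector $s=(x,y,z)$, the bracket is the Poisson bracket, and

$$\dot x=-\gamma y+2cyz,\qquad \dot y=\gamma x-\epsilon z-2cxz,\qquad \dot z=\epsilon y. \tag{2}$$

These are the equations of Ref. [6] with commuting variables. Their flow $\Phi_t$ preserves area.

Write $\Omega=\sqrt{\epsilon^2+\gamma^2}$, $\chi=\gamma/\Omega$, $\sigma=\epsilon/\Omega$ and $u=h_0/\Omega$. The free dynamics is the Rabi rotation $R(t)$ about the $u$ axis, with frequency $\Omega$. The transverse component is $S_+=\chi S_x-\sigma S_z+iS_y$. For $N=\infty$ we write $S_+=\sqrt{1-u^2}\,e^{i\vartheta}$, so that

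$$z=\chi u-\sigma\sqrt{1-u^2}\cos\vartheta,\qquad \epsilon x=\Omega(u-\chi z),\qquad\{\vartheta,u\}=1. \tag{3}$$

A *polynomial* means an element of the algebra generated by the $S_a$ and a central symbol $\eta$, with the commutation relations above. Degrees count both $S$ and $\eta$, and the bracket of polynomials of degrees $d$ and $d'$ has degree $d+d'-1$. A fixed polynomial has norm bounded uniformly in $2\le N\le\infty$.

Put $\mathcal L_GF=\{F,G\}$ and $\mathcal L_0=\mathcal L_{h_0}$. Let $\Pi$ be the time average of $e^{t\mathcal L_0}$. In each degree, $\mathcal L_0$ is invertible on $\ker\Pi$. The range of $\Pi$ consists of the polynomials in $u$, $\eta$ and $S^2$.

A *chirp* is a phase with $\phi(0)=0$ whose frequency $\nu=\dot\phi$ is $C^1$, nondecreasing and unbounded, with $\nu(0)=\omega>0$. We set

$$\mu=1/\nu,\qquad \Theta_n(t)=\int_0^t\mu^n\,dt'.$$

Monotonicity gives $\int_t^\infty|\dot\mu|\,dt'=\mu(t)$. Unless stated otherwise, constants depend only on $\epsilon,\gamma,c_0,\omega$ and on the order $n$ and observable in question. They do not depend on $N$, $t$, the state, or the rest of the chirp.

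**Lemma 1.** *There are Hermitian polynomials $K_2,K_4,\dots$ commuting with $h_0$ that have the following property. For $n\ge2$, let $K^{(n)}$ be the series $h_0+\mu^2K_2+\mu^4K_4+\cdots$ with the terms of order $n$ and higher removed. There is an operator $T=1+\mu E_0$ such that, for every time-dependent polynomial $F$,*

$$\frac{d}{dt}\langle TF\rangle=\big\langle T\big(\partial_tF+\{F,K^{(n)}\}\big)\big\rangle+\mu^n\langle E_1F\rangle+\dot\mu\langle E_2F\rangle. \tag{4}$$

*Each $E_i$ is a finite sum of products of operators $\mathcal L_G$ with $G$ Hermitian. The coefficients are real polynomials in $\mu$, $\cos\phi$ and $\sin\phi$.*

*Proof.* We work with formal series. The Jacobi identity reads $[\mathcal L_A,\mathcal L_B]=\mathcal L_{\{B,A\}}$. It gives

$$e^{-\mathcal L_G}(\mu^{-1}\partial_\phi+\mathcal L_h)e^{\mathcal L_G}=\mu^{-1}\partial_\phi+\mathcal L_{h'},\qquad h'=e^{-\mathcal L_G}h+\mu^{-1}\!\int_0^1e^{-\tau\mathcal L_G}\partial_\phi G\,d\tau .$$

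First take $G=-b\sin\phi\,v$ with $b=c_0\mu$. This cancels the drive and leaves

$$h^{(1)}=e^{b\sin\phi\,\mathcal L_v}h_0 .$$

From here on, treat $b$ and $\mu$ as independent variables, each of order one.

Next let $P$ collect the $\phi$-dependent terms of lowest order, with their $\phi$-mean subtracted. Take $G=-\mu\,\partial_\phi^{-1}P$, using the primitive of zero mean. This removes $P$. Every other change has higher order and contains a factor $\mu$. Iteration gives a $\phi$-independent series that equals the $\phi$-mean of $h^{(1)}$ at $\mu=0$.

Finally, let $P$ be the lowest-order part of this series lying in $\ker\Pi$. The choice $G=-\mathcal L_0^{-1}P$ removes it. Iteration gives a series $K$ commuting with $h_0$.

Both iterations respect the symmetries $(b,\phi)\to(-b,\phi+\pi)$ and $(\mu,\phi)\to(-\mu,\pi-\phi)$. They also preserve the property that the coefficient of $b^r\mu^l$ is homogeneous of degree $r+1$. Hence $K$ is even in $b$ and in $\mu$. Since $K=h_0$ at $b=0$,

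$$K=h_0+\tfrac14b^2\,\Pi\mathcal L_v^2h_0+b^4K_{40}+b^2\mu^2K_{22}+\cdots, \tag{5}$$

where $K_{40}$ and $K_{22}$ have degrees five and three.

Now restore $b=c_0\mu$. Let $T$ be the product of all the exponentials, truncated after order $\mu^n$. On $\phi$-independent polynomials, $(\mu^{-1}\partial_\phi+\mathcal L_h)T-T\mathcal L_{K^{(n)}}$ equals $\mu^nE_1$ with $E_1$ of the stated form. Equation (4) follows with $E_2=\partial_\mu T$. ∎

**Lemma 2.**

*(a) For every $2\le N\le\infty$, $K_2$ is not constant.*

*(b) We have*

$$K_2=\frac{c_0^2\epsilon^2}{2\Omega}(1-5\chi^2)\,u^3+\lambda u,$$

*where $\lambda$ is a linear combination of $S^2$ and $\eta^2$. For $N=\infty$, $\lambda=-c_0^2\epsilon^2(1-3\chi^2)/(2\Omega)$.*

*(c) The cubic term vanishes exactly when $\epsilon^2=4\gamma^2$. In that case $K_4$ is a polynomial of degree five in $u$, with leading coefficient $\frac{537}{625}\Omega c_0^4$ for every $N$.*

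*Proof.* (a) Let Tr denote the trace, or the integral over the sphere if $N=\infty$. By Eq. (5),

$$\operatorname{Tr}K_2=0,\qquad \operatorname{Tr}(h_0K_2)=-\tfrac14c_0^2\operatorname{Tr}\big[(\mathcal L_vh_0)^2\big].$$

The Hermitian element $\mathcal L_vh_0=\epsilon(S_yS_z+S_zS_y)$ is nonzero for $N\ge2$. So $K_2$ is traceless and nonzero.

(b) Rotation by $\pi$ about the $y$ axis fixes $v$ and reverses $h_0$. Thus $K_2$ is odd in $u$, and homogeneity gives the stated form. The coefficient of $u^3$ may be computed at $\eta=0$. There the $\phi$-mean of $h^{(1)}$ is a Bessel function, as is familiar for modulated interactions [4]:

$$\gamma z+\epsilon xJ_0(2bz)=h_0+b^2f+b^4g+\cdots,\qquad f=-\epsilon xz^2,\quad g=\tfrac14\epsilon xz^4 .$$

Averaging $f$ over $\vartheta$ with Eq. (3) gives (b).

(c) By homogeneity, the coefficient of $u^5$ comes from $K_{40}$ and does not depend on $\eta$. Set $\eta=0$ and $\tilde f=f-\Pi f$. The last iteration in Lemma 1 gives

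$$K_{40}=\Pi g+\frac1{2\Omega}\Pi\{\tilde f,\partial_\vartheta^{-1}\tilde f\}=\Pi g-\frac1{2\Omega}\,\partial_u\big[\Pi(f^2)-(\Pi f)^2\big].$$

By Eq. (3) and Laplace's integral, the coefficient of $u^l$ in $\Pi(z^l)$ is the Legendre polynomial $P_l(\chi)$. At $\chi^2=1/5$ the average $\Pi f$ is linear in $u$, and

$$P_4=-\tfrac15,\qquad \chi P_5=\tfrac{11}{125},\qquad \chi^2P_6=\tfrac{41}{625}.$$

The coefficient of $u^5$ in $K_{40}$ is therefore

$$\tfrac14\Omega(P_4-\chi P_5)-3\Omega(P_4-2\chi P_5+\chi^2P_6)=\tfrac{-45+582}{625}\,\Omega=\tfrac{537}{625}\,\Omega.\qquad∎$$

## III. Results

For a static interaction, $h$ is conserved and the mean-field orbits follow its level curves. We show first that a harmonic drive destroys this order, and then how a chirp brings order back.

### A. Harmonic interaction

**Theorem 1.** *Fix $\epsilon\ne0$, $\gamma$ and $\omega>0$. There are constants $c_*$ and $C$, depending only on these three numbers, such that for $c_0\ge c_*$ the flow (2) with $c=c_0\cos\omega t$ has topological entropy per unit time*

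$$h_{\rm top}\ge\frac{\omega}{\pi}\Big(\frac23\ln c_0-C\Big)>0 .$$

A smooth diffeomorphism of a compact surface with positive topological entropy has a transverse homoclinic point [16]. The period map therefore contains a Smale horseshoe. The drive has zero mean, so there is no static separatrix to which Melnikov's method could be applied.

*Proof.* For later use we allow $\phi=\omega t+\beta t^2$ with $0\le\beta\le1$, and work in the time interval where $\nu\le2\omega$. Constants in this proof depend only on $\epsilon,\gamma,\omega$. Three large numbers $L$, $M$ and $c_0$ will be chosen in that order. Put

$$Z=Mc_0^{-1/3},\qquad\delta=(c_0Z)^{-1/2}=M^{-3/2}Z .$$

Define $t_k$ by $\phi(t_k)=k\pi$ for integer and half-integer $k$. Write $x+iy=\sqrt{1-z^2}\,e^{i\psi}$, with $\psi$ continued along each orbit. For integer $k$, set $z_k=z(t_k)$ and $\psi_k=\psi(t_{k+1/2})$. Thus $z$ is sampled at the extrema of $c$, and $\psi$ at its zeros.

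*Confinement.* Equation (2) gives $dh_0/dt=c\,d(z^2)/dt$. Divide by $c$, integrate by parts, and use $|h_0|\le\Omega$. On an interval where $c$ is monotone and nonzero, this yields

$$|z(t)^2-z(t')^2|\le 2\Omega/\min|c| . \tag{6}$$

Suppose $z_k\in[Z,2Z]$. On $[t_k,t_{k+1}]$ we have $|c|\ge c_0|\tau|/C$, where $\tau=t-t_{k+1/2}$. On each of the two parts with $|\tau|\ge\delta$, Eq. (6) bounds the change in $z^2$ by $CZ\delta$. On the middle part, $z$ changes by at most $2|\epsilon|\delta$. The same holds on $[t_{k-1},t_k]$ when $k\ge1$. For large $M$ and $c_0$ we conclude that, on these intervals,

$$|z-z_k|\le C\delta\le Z/2,\qquad \dot\psi=-2cz+O(1). \tag{7}$$

*Shear.* Between $t_{k-1/2}$ and $t_{k+1/2}$, Eq. (6) gives $|c|\,|z-z_k|\le2\Omega/Z$. Hence

$$\psi_k-\psi_{k-1}=-2I_kz_k+O(1/Z),\qquad I_k=\int_{t_{k-1/2}}^{t_{k+1/2}}c\,dt,\qquad|I_k|\ge c_0/\omega . \tag{8}$$

*Kick.* Let $\nu_k=\nu(t_{k+1/2})$. For $|\tau|\le L\delta$ we have $c=-(-1)^kc_0\nu_k\tau+O(c_0\tau^2)$. Equation (7) then gives

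$$\psi=\psi_k+(-1)^kc_0\nu_kz_k\tau^2+O(L^2M^{-3/2}+L^3\delta).$$

Integrate $\dot z=\epsilon\sqrt{1-z^2}\sin\psi$ over this window. Extending the resulting Fresnel integral to the whole line costs $O(\delta/L)$. By Eq. (6), the change in $z$ outside the window is also $O(\delta/L)$. Therefore

$$z_{k+1}-z_k=\epsilon\sqrt{\frac{\pi}{c_0\nu_kz_k}}\,\sin\!\Big(\psi_k+(-1)^k\frac\pi4\Big)+\delta\,O\big(L^{-1}+L^3M^{-3/2}+L^4\delta+LZ^2\big). \tag{9}$$

The amplitude of the sine is at least $4A\delta$, where $A=|\epsilon|\sqrt{\pi/\omega}/8$. Choose $L$, then $M$, then $c_0$ so that the error is at most $A\delta$ and $4A\delta\le Z$.

*Branching.* Start from the circle $z(0)=3Z/2$, parametrized by $\psi(0)\in\mathbb R$. Call a compact parameter interval a *$k$-arc* if, on it,

1. $z_0,\dots,z_k$ lie in $[Z,2Z]$;
2. $z_k$ varies by at most $A\delta$;
3. the range of $\psi_k$ is an interval of length $2\pi$.

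A $0$-arc exists, because $\psi_0$ increases by $2\pi$ when $\psi(0)$ does.

Take a $k$-arc, and let $\zeta$ be a value of $z_k$ on it. By Eq. (9), the range of $z_{k+1}$ contains $[\zeta-2A\delta,\zeta+2A\delta]$. One half of this interval lies in $[Z,2Z]$. Restrict to a subinterval on which the range of $z_{k+1}$ is exactly that half.

By Eq. (8), the range of $\psi_{k+1}$ there has length at least $4Ac_0\delta/\omega-C/Z$. We have $c_0\delta=M^{-1/2}c_0^{2/3}$ and $1/Z=c_0^{1/3}/M$. For large $c_0$, the range thus contains $W$ intervals of length $2\pi$ at mutual distance at least $4\pi$. Here $W$ is independent of $k$, and

$$W\ge\max(2,\;c_0^{2/3}/C).$$

For each of these intervals, choose a parameter subinterval on which it is exactly the range of $\psi_{k+1}$. By Eq. (8), $z_{k+1}$ varies there by at most $C/(c_0Z)=C\delta^2\le A\delta$. So every $k$-arc contains $W$ distinct $(k+1)$-arcs.

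*Separation.* Take orbits from two of these $W$ arcs. Their azimuths differ by at most $2\pi$ at $t_{k+1/2}$ and by at least $4\pi$ at $t_{k+3/2}$. At some intermediate time they differ by $3\pi$. Since $z$ is small, the two Bloch vectors are then at distance at least $1$.

We obtain $W^k$ orbits, any two of which are at distance at least $1$ at some time before $t_{k+1/2}$. For $\beta=0$ the construction continues for all $k$, and $t_k=k\pi/\omega$. Hence $h_{\rm top}\ge(\omega/\pi)\ln W$. ∎

This chaos is conservative. Since $\Phi_t$ preserves area, the structures described as attractors in Ref. [6] cannot be attractors in the strict sense.

### B. Chirp modulation

One estimate controls both classical instability and quantum depletion. Take two independent copies of the system under the same drive, with variables $(S,\eta)$ and $(S',\eta')$. Each copy may be quantum or classical. Put $\xi=S-S'$ and $Q=\xi\cdot\xi$. In a product state,

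$$q:=\langle Q\rangle=2\big(1-\langle S\rangle\cdot\langle S'\rangle\big)+\eta+\eta'\ \ge\ \eta+\eta'. \tag{10}$$

**Lemma 3.** *For every chirp, $q(t)\le C\,q(0)\,e^{C\Theta_p(t)}$ with $p=2$. If $\epsilon^2=4\gamma^2$ and $\eta=\eta'$, this also holds with $p=4$.*

*Proof.* Let $\mathcal L_G$ act as the sum of its actions on the two copies. The relation $[\mathcal L_A,\mathcal L_B]=\mathcal L_{\{B,A\}}$ is unchanged, so Lemma 1 still applies.

Let $\mathcal I$ be the span of all $\xi_aP\xi_b$, $\eta P$ and $\eta'P$, where $P$ is a polynomial in both copies. The Cauchy–Schwarz inequality and Eq. (10) give $|\langle F\rangle|\le C_F\,q$ for each $F\in\mathcal I$.

Modulo $\eta$ and $\eta'$, the algebra is commutative and $\mathcal L_G\xi_a$ has the form $X_a(S)-X_a(S')$. This lies in the ideal generated by the $\xi_b$. The Leibniz rule then shows that $\mathcal L_G\mathcal I\subset\mathcal I$. Consequently $\langle E_iQ\rangle=O(q)$ and $\dot q=O(q)$.

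Rotation invariance gives $\mathcal L_0Q=0$. If $\epsilon^2=4\gamma^2$, then $K_2=\lambda u$ with $\lambda$ central. So $T\mathcal L_{K_2}Q$ has the factor $\lambda-\lambda'$, which vanishes when $\eta=\eta'$. In both cases Eq. (4) with $n=p$ yields

$$\Big|\frac d{dt}\langle TQ\rangle\Big|\le C(\mu^p+|\dot\mu|)\,q,\qquad\langle TQ\rangle=(1+O(\mu))\,q .$$

Choose a constant $\mu_*$ such that $q/2\le\langle TQ\rangle\le2q$ for $\mu\le\mu_*$. Once $\mu\le\mu_*$, apply Grönwall's inequality to $\langle TQ\rangle$. Before that time, use $|\dot q|\le Cq\le C(\mu/\mu_*)^pq$. ∎

**(i) Loss of chaos.** Let $\operatorname{Lip}\Phi_t$ denote the Lipschitz constant of the mean-field flow.

**Theorem 2.** *For every chirp, $\ln\operatorname{Lip}\Phi_t\le C(1+\Theta_2(t))$, and all Lyapunov exponents of all orbits vanish. For $\phi=\omega t+\beta t^2$, $c_0\ge c_*$ and sufficiently small $\beta>0$,*

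$$\frac1{C\beta}\le\sup_{t\ge0}\,\ln\operatorname{Lip}\Phi_t\le\frac C\beta .$$

*Proof.* For two classical copies, $q=|s-s'|^2$, so Lemma 3 gives the first bound. Since $\Theta_2(t)/t\to0$, no exponent is positive. Area preservation then makes both exponents zero.

For the linear chirp, $\Theta_2(\infty)=1/(2\beta\omega)$, which gives the upper bound. Also $\nu\le2\omega$ until $\phi=3\omega^2/(4\beta)$. The proof of Theorem 1 therefore supplies $W^k$ separated orbits with $k=\lfloor3\omega^2/(4\pi\beta)\rfloor-1$. They start on one circle, so two of them start within $2\pi W^{-k}$ of each other. Hence $\sup_t\operatorname{Lip}\Phi_t\ge W^k/(2\pi)$. ∎

A small chirp rate thus turns chaos into a transient whose total stretching is exponential in $1/\beta$.

**(ii) Return of Rabi oscillations.** The state in the rotating frame is $e^{ijh_0t}\Psi(t)$, or $R(-t)s(t)$ if $N=\infty$. Call a solution *asymptotically Rabi* if this state converges as $t\to\infty$, up to a phase. "Almost every" refers to the unitarily invariant measure on pure states, or to area on the sphere.

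**Theorem 3.** *Let $2\le N\le\infty$, and let $\phi$ be any chirp.*

*(a) If $\Theta_2(\infty)<\infty$, every solution is asymptotically Rabi. For some vector $s_\infty$,*

$$|\langle S\rangle(t)-R(t)s_\infty|\le C\Big(\mu(t)+\int_t^\infty\mu^2\,dt'\Big).$$

*(b) If $\Theta_2(\infty)=\infty$, almost no solution is asymptotically Rabi.*

*(c) If $\Theta_n(\infty)<\infty$ for some $n\ge2$, every solution satisfies*

$$\langle u\rangle(t)=u_\infty+O\Big(\mu(t)+\int_t^\infty\mu^n\,dt'\Big).$$

*If in addition $N=\infty$, $|u_\infty|<1$ and $\Theta_2(\infty)=\infty$, then $\vartheta(t)=\Omega t+[K_2'(u_\infty)+o(1)]\,\Theta_2(t)$.*

*Proof.* For a polynomial $F$, put $F_t=e^{-t\mathcal L_0}F$. Then $\langle F_t\rangle$ is the expectation of $F$ in the rotating frame. The $F_t$ form a bounded family of fixed degree.

(a) Equation (4) with $n=2$ gives $\frac d{dt}\langle TF_t\rangle=O(\mu^2+|\dot\mu|)$, while $\langle TF_t\rangle=\langle F_t\rangle+O(\mu)$. So $\langle F_t\rangle$ converges at the stated rate. For finite $N$, every matrix is a polynomial in $S$, so the state itself converges.

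(b) Equation (4) with $n=3$ gives

$$\frac d{dt}\langle TF_t\rangle=\mu^2\big\langle\{F,K_2\}_t\big\rangle+O(\mu^3+|\dot\mu|).$$

Suppose the state in the rotating frame converges. The left side has bounded integral, whereas $\int\mu^2$ diverges. So $\{F,K_2\}$ has zero expectation in the limit state, for every $F$.

The limit therefore lies in the set $\mathcal Z$ of eigenvectors of $K_2$, or of its critical points if $N=\infty$. By Lemma 2(a), $\mathcal Z$ is a closed set of measure zero.

Let $\mathcal O$ be any open neighborhood of $\mathcal Z$. Every convergent solution eventually stays in $\mathcal O$. The evolution in the rotating frame preserves the measure. By Fatou's lemma, the initial states of convergent solutions have measure at most that of $\mathcal O$, which can be made arbitrarily small.

(c) Take $F=u$ in Eq. (4). Since $\{u,K^{(n)}\}=0$, the first claim follows as in (a). For the second, take $n=3$ and $w=\langle TS_+\rangle=S_++O(\mu)$. Then

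$$\dot w=i\big[\Omega+\mu^2K_2'(u)\big]w+O(\mu^3+|\dot\mu|).$$

As $|w|\to\sqrt{1-u_\infty^2}>0$, we may divide by $w$ and integrate. ∎

For the chirp of Ref. [6], part (a) says that every mean-field orbit obeys

$$z(t)=\chi u_\infty-\sigma\sqrt{1-u_\infty^2}\,\cos(\Omega t+\vartheta_\infty)+O\Big(\frac{1+1/\beta}{\omega+2\beta t}\Big).$$

This accounts for the spectral peak observed there at the noninteracting frequency. It also shows that the amplitude settles to a constant, with no further damping. For power laws below the threshold, part (c) shows that the amplitude still settles, while the phase typically drifts without bound.

**(iii) Survival of the condensate.** Start from a pure condensate, that is, a spin coherent state. The number of atoms outside the condensate is the smaller eigenvalue of the one-body density matrix, $j-|\langle J\rangle|$. Let $D_N$ be its supremum over all times and all such initial states.

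**Theorem 4.** *Put $p=4$ if $\epsilon^2=4\gamma^2$, and $p=2$ otherwise. For every chirp and every finite $N\ge2$,*

$$D_N\le Ce^{C\Theta_p(\infty)}\quad\text{if }\Theta_p(\infty)<\infty,\qquad\qquad D_N\ge\frac N{30}-\frac12\quad\text{if }\Theta_p(\infty)=\infty .$$

*Moreover, let $s(t)$ be the mean-field solution with the same initial Bloch vector. At every tilt, the mean number of atoms outside its orbital satisfies*

$$j-s(t)\cdot\langle J\rangle(t)\le Ce^{C\Theta_2(t)}. \tag{11}$$

*Proof.* Apply Lemma 3 to two identical quantum copies. Then $q(0)=2\eta$, and Eq. (10) gives $j-|\langle J\rangle|\le jq/2$. This proves the upper bound on $D_N$. One quantum copy and one classical copy give Eq. (11) in the same way.

For the lower bound, fix $N$ and suppose $\Theta_p(\infty)=\infty$. We first show that $K_p$ dephases every state. Let $|m\rangle$ be the eigenbasis of $ju$, and evolve a unit vector $\sum_m w_m|m\rangle$ by $e^{-ij\tau K_p}$. Then

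$$\langle S_+\rangle=\sum_mB_m\,\bar w_{m+1}w_m\,e^{i\Delta_m\tau},\qquad 0\le B_m\le1+1/N,$$

where $\Delta_m$ is the spacing between levels $m+1$ and $m$ of $jK_p$. By Lemma 2, $\Delta_m$ is a polynomial in $m$ of degree exactly $p$. It therefore takes each value at most four times.

Group the terms of equal frequency, and call their total amplitudes $X_l$. The pairs $(m,m+1)$ in one group form disjoint paths with at most four edges each. The adjacency matrix of such a graph has norm at most $2\cos(\pi/6)=\sqrt3$. Hence

$$|X_l|\le\tfrac{\sqrt3}2(1+1/N),\qquad\sum_l|X_l|\le1+1/N .$$

The long-time average of $|\langle S_+\rangle|^2$ is $\sum_l|X_l|^2\le\frac{\sqrt3}2(1+1/N)^2$. This average is approached uniformly in $w$. Since $\sqrt3/2<(14/15)^2$, there is a $\tau_N$ such that every state satisfies

$$|\langle S_+\rangle|\le\tfrac{14}{15}(1+1/N)\quad\text{for some }\tau\in[0,\tau_N]. \tag{12}$$

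We now transfer this to the true dynamics. Fix a late time $t_1$ and put $U(t)=\exp(-ij\int_{t_1}^tK^{(p+1)}dt')$. At fixed $N$, Eq. (4) applies to arbitrary matrices. Using it with $n=p+1$ and $F=UF_0U^\dagger$ gives, for the density matrix $\varrho$,

$$\|\varrho(t)-U\varrho(t_1)U^\dagger\|\le C_N\Big(\mu(t_1)+\int_{t_1}^t\mu^{p+1}dt'\Big)\le C_N(1+\tau)\,\mu(t_1),$$

where $\tau=\Theta_p(t)-\Theta_p(t_1)$. By Lemma 2, $U$ equals $e^{-ij\tau K_p}$ times a rotation about the $u$ axis. The rotation changes neither $\langle u\rangle$ nor $|\langle S_+\rangle|$.

Coherent states resolve the identity, and $u$ is traceless. So $\langle u\rangle(t_1)$ has zero mean over initial coherent states, and by continuity it vanishes for one of them. Start from that state. Because $\Theta_p$ diverges, we can choose $t$ so that $\tau$ is the value given by Eq. (12). Letting $t_1\to\infty$, we obtain

$$D_N\ge\frac N2\Big[1-\frac{14}{15}\Big(1+\frac1N\Big)\Big]>\frac N{30}-\frac12.\qquad∎$$

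Physically, the fast drive leaves a residual twist of strength $\nu^{-2}$ about the Rabi axis. As in one-axis twisting [17], the condensate dephases if the accumulated twist is unbounded. At $\epsilon^2=4\gamma^2$ the leading correction is a rigid rotation, which shifts the Rabi phase but does not dephase. For $1/4<\alpha\le1/2$ at that tilt, the condensate therefore survives forever although almost no solution is asymptotically Rabi.

### C. Larger lattices

The Rabi threshold is not special to two wells. On $d$ sites, take

$$\hat H=\sum_{a,b}\epsilon_{ab}\,\hat a_a^\dagger\hat a_b-\frac{c(t)}N\sum_a\hat n_a^2,$$

where the matrix $(\epsilon_{ab})$ is Hermitian and not diagonal.

**Theorem 5.** *The first sentence of Theorem 2, Theorem 3(a,b), and the bound (11) on the number of atoms outside the mean-field orbital all hold on this lattice. Rabi motion is replaced by free hopping, $\langle S\rangle$ by the normalized one-body density matrix $\rho$, and the sphere by $\mathbb{CP}^{d-1}$. The constants depend on the lattice.*

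*Proof.* Use the generators $S_{ab}=\hat a_a^\dagger\hat a_b/N$, with $\eta=1/N$. Three points need checking.

First, $e^{t\mathcal L_0}$ comes from the action of the compact group $U(d)$. In each degree it is bounded, and $\mathcal L_0$ is invertible on $\ker\Pi$. So Lemma 1 holds.

Second, $\mathcal L_vh_0\ne0$. Moving one atom off a site that holds all $N\ge2$ atoms changes $\sum_a\hat n_a^2$. In mean-field theory, the computation for two wells applies to states supported on two linked sites. So Lemma 2(a) holds. The critical set of the nonconstant real-analytic function $K_2$ again has measure zero.

Third, take $Q=\sum_{a,b}\xi_{ab}^\dagger\xi_{ab}$ with $\xi_{ab}=S_{ab}-S'_{ab}$. It is invariant under $U(d)$, and

$$q=2(1-\operatorname{tr}\rho\rho')+(d-1)(\eta+\eta').$$

So Lemma 3 holds with $p=2$. The remaining arguments are unchanged. ∎

## IV. Conclusions

A harmonic modulation of large amplitude makes the mean-field double well chaotic, and any unbounded chirp makes all its Lyapunov exponents vanish. Recovering free Rabi motion requires more: it happens exactly when $\int^\infty\nu^{-2}dt$ converges. The same condition separates bounded from macroscopic depletion, except at $\epsilon^2=4\gamma^2$, where $\nu^{-4}$ takes the place of $\nu^{-2}$. For the linear chirp of Ref. [6], order returns for every $\beta>0$, and the depletion is bounded uniformly in time and particle number.

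Some questions remain open. We have not computed $c_*$, so Theorem 1 and the lower bound in Theorem 2 do not certify the value $c_0=7$ used in Ref. [6]. The other results hold for all $c_0>0$. We have not shown that the chaotic set has positive area, or identified the bifurcations that create it. Nor have we decided whether the Rabi amplitude converges for chirps slower than every power of $t$.
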